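\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[A local Mazur--Ulam property]{A local Mazur--Ulam property
for $\mathrm{C}^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46B04; 46B20, 46L05}
\keywords{Mankiewicz's theorem, Mazur--Ulam property, local isometry,
$\mathrm{C}^*$-algebras}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\IB}{\mathbb B}
\newcommand{\IC}{\mathbb C}
\newcommand{\IM}{\mathbb M}
\newcommand{\IR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Cs}{$\mathrm{C}^*$}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
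\DeclareMathOperator{\inte}{int}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}
\begin{abstract}
We prove an analogue of Mankiewicz's theorem for the unit sphere of an
arbitrary complex \Cs-algebra $A$. Every isometry from a connected open
subset of the sphere onto an open subset of the unit sphere of a normed
space $Y$, or of the boundary of any convex body in $Y$, extends to an
affine homeomorphism from $A$ onto $Y$. All such extensions are isometric
if and only if $A$ has no minimal projections. If $A$ is unital and
infinite dimensional, an isometry from an arbitrarily small connected
open neighborhood of $1$ in the sphere onto an open subset of another
unit sphere extends to a surjective real linear isometry.
\end{abstract}
\maketitle

\section{Introduction}
Mankiewicz's theorem (\cite{mankiewicz}) says that the Mazur--Ulam
theorem is local: an isometry from a connected open subset of a normed
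space onto an open subset of another one is affine. The spherical
counterpart of the Mazur--Ulam theorem is the subject of Tingley's problem
(\cite{tingley}), which asks whether a surjective isometry $S_X\to S_Y$
between unit spheres has a real linear extension. M.~Mori and N.~Ozawa
(\cite{mo}) gave a positive answer, with $Y$ arbitrary, when $X$ is a
unital complex \Cs-algebra or a real von Neumann algebra. After further
partial results (e.g., \cite{banakh,bcfp,peralta}), the problem was solved
for all Banach spaces in a recent preprint of OpenAI (\cite{openai}).
J.~Nakamura and R.~Tanaka (\cite{nt}) have treated boundaries of finite
dimensional convex bodies.

We show that for complex \Cs-algebras an arbitrarily small piece of the
sphere is enough. By a \emph{convex body} we mean a closed convex set $D$
with non-empty interior, such as the closed unit ball $B_Y$. A map $T$
from an open subset $U\subset S_X$ into $\partial D$ is a \emph{local
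isometry} if each point of $U$ has an open neighborhood which $T$ maps
isometrically onto an open subset of $\partial D$. Here ``open'' refers
to the relative topologies, and distances are given by the norms.

\begin{thm}\label{thm:main}
Let $A$ be a complex \Cs-algebra, unital or not, and $U\subset S_A$ be a
non-empty connected open subset. Let $D$ be a convex body in a real normed
space $Y$. Then, every local isometry $T\colon U\to\partial D$ extends
uniquely to an affine homeomorphism from $A$ onto $Y$.
\end{thm}

Already the case $U=S_A$ strengthens the complex case of the Mori--Ozawa
theorem, since only distances between nearby points enter.

\begin{cor}\label{cor:global}
For every nonzero complex \Cs-algebra $A$ and every normed space $Y$,
every local isometry $S_A\to S_Y$ extends to a surjective real linear
isometry.
\end{cor}

Unlike the theorem of \cite{openai}, both statements are false for
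general Banach spaces, and Theorem~\ref{thm:main} is false even for real
von Neumann algebras (Examples~\ref{ex:real} and \ref{ex:hexagon}).
The proof in \cite{mo} uses pairs of opposite faces, and the one in
\cite{openai} uses chords through an interior point of the ball in all
directions. Neither is available on a small piece of the sphere.
Open pieces of spheres appear in the work of J.~Cabello S\'anchez
(\cite{cabello}), where linearity on such a piece is a hypothesis on an
isometry of the whole sphere.

A small piece of $S_A$ need not determine the norm of $Y$ in all
directions. Minimal projections are the only obstruction.

\begin{thm}\label{thm:isom}
Let $A$ be a nonzero complex \Cs-algebra.
\begin{enumerate}
\item If $A$ has no minimal projections, the extension in
Theorem~\ref{thm:main} is always an isometry. If $A$ has one, there is an
example with $D=B_Y$ in which it is not.
\item Assume that $A$ is unital and infinite dimensional and that
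$D=B_Y$. If $U$ contains a unitary element, or if $A$ is simple, the
extension is a real linear isometry.
\end{enumerate}
\end{thm}

As in \cite{fw,mo}, we look for one affine function $\Psi$ on $Y$ with
$\Psi\circ T=\vp$ for each extreme functional $\vp$ on $A$. Following the
idea of T.~Figiel (\cite{figiel}), we obtain a candidate by norming a
chord. It is correct only up to a quadratic error and depends on a base
point. The curvature of $S_A$ makes the candidate unique, and a four-point
identity then shows that it does not depend on the base point. Direct
summands $\IC$ and $\IM_2$ need separate, differential arguments. The
result of \cite{openai} is not used. We do not know whether
Theorem~\ref{thm:main} holds for every complex Banach space, or for every
real \Cs-algebra without a direct summand $\IR$.

\subsection*{Notations and standard facts}
Functionals and affine maps are real, and an \emph{affine function} is
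continuous and real valued. Given an irreducible representation $\pi$ of
$A$ on $\cH$, we view $\IB(\cH)$ as a direct summand of $A^{**}$, write
$a\xi$ for $\pi(a)\xi$, and put
$\vp_{\xi,\eta}(a):=\Re\ip{a\xi,\eta}$.
We use Kadison's transitivity theorem (Section II.4 in \cite{takesaki})
in the following form: for a finite rank $w\in\IB(\cH)$ and a finite
dimensional $E\subset\cH$, there is $a\in A$ with $\|a\|\le3\|w\|$ such
that $a=w$ and $a^*=w^*$ on $E$. By the principle of local reflexivity,
each $z\in A^{**}$ is the weak$^*$ limit of a net $z^i\in A$ with
$\|z^i-a\|\to\|z-a\|$ for all $a\in A$. Alexandrov's theorem
(Chapter~6 in \cite{eg}) states that a convex function on an open convex
subset of $\IR^n$ has a second order Taylor expansion almost everywhere.

\section{On the boundary of a convex body}
Let $D\subset Y$ be a convex body, $y\in\partial D$, and $\nu$ be a
nonzero functional supporting $D$ at $y$. For any $k$ with
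$y+k\in\inte D$, the set $\partial D$ coincides near $y$ with a graph
\begin{equation}\label{eq:graph}
\{y+t+f(t)k : t\in\ker\nu,\ \|t\|<\delta\},
\end{equation}
where $f\geq0$ is convex and Lipschitz and $f(0)=0$.

\begin{lem}\label{lem:convex}
Let $N\subset\partial D$ be open, $y\in N$, and $0\neq l\in Y$.
\begin{enumerate}
\item If $y+\IR l$ misses $\inte D$, then $l$ is a multiple of the
difference of two distinct points of $N$. Otherwise, $N+\IR l$ is a
neighborhood of $y$ in $Y$.
\item If the midpoint of two points of $N$ lies in $\inte D$, then
$\conv N$ has non-empty interior.
\item A nonzero affine function $\Theta$ such that
$\Theta(y')=O(\|y'-y\|^2)$ for $y'\in N$ has no zero in $\inte D$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In the first case we can choose $\nu$ with $\nu(l)=0$. The continuous
function $s\mapsto f(sl)$ has a minimum at $0$ and so is not injective on
any neighborhood of $0$. In the second case use \eqref{eq:graph} with
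$k\in\IR l$.

(2) By \eqref{eq:graph}, every line parallel and close to the chord meets
$N$ near both of its ends.

(3) The linear part $\theta$ of $\Theta$ satisfies
$\theta(t)+\theta(k)f(t)=O(\|t\|^2)$ on $\ker\nu$. Thus
$\theta(k)\neq0$, and $f\geq0$ forces $\theta=0$ on $\ker\nu$. Hence
$\{\Theta=0\}$ is a supporting hyperplane.
\end{proof}

\begin{example}\label{ex:real}
Let $Z$ be a nonzero real normed space and $X=\IR\oplus_\infty Z$. This
is a real von Neumann algebra whenever $Z$ is. Let $Y=\IR\oplus Z$ have
the norm $\max\{|s|+\frac12\|z\|,\|z\|\}$. The map
$(1,z)\mapsto(1-\frac12\|z\|,z)$, where $\|z\|<1$, is a non-affine
isometry from a connected open subset of $S_X$ onto an open subset
of $S_Y$.
\end{example}

\begin{example}\label{ex:hexagon}
Let $S_X$ be a regular hexagon in the plane. The distance between two
points on the same edge or on adjacent edges is the length of the shorter
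arc joining them. Sliding $S_X$ along itself by half an edge is therefore
a bijective local isometry. It sends vertices to midpoints of edges, so it
has no affine extension.
\end{example}

\section{Curvature of the unit sphere of a \Cs-algebra}
Until the end of Section~\ref{sec:proof}, $T$ is an isometry from a
non-empty connected open set $U\subset S_A$ onto an open set
$V\subset\partial D$.

Let $x=u|x|\in U$ and $0<\ve<\frac13$. Put
$f(t):=\min\{t,\sqrt{1-\ve^2}\}$, and take a continuous
$g\colon[0,1]\to[0,\ve]$ which is $0$ on $[0,1-3\ve]$ and $\ve$ on
$[1-2\ve,1]$. The elements
\begin{equation}\label{eq:xpm}
x_\pm:=uf(|x|)\pm i\,ug(|x|)
\end{equation}
belong to $S_A$ and satisfy $\|x_\pm-x\|\le2\ve$ and $\|x_+-x_-\|=2\ve$.

\begin{lem}\label{lem:mid}
If $\ve$ is small enough, then $\frac12(Tx'_++Tx'_-)\in\inte D$ for all
$x'_\pm\in S_A$ sufficiently close to $x_\pm$. Consequently, for every
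non-empty open $N\subset U$, the sets $\conv T(N)\subset Y$ and
$\conv N\subset A$ have non-empty interior.
\end{lem}
\begin{proof}
Write $x_\pm=a\pm ib$ as in \eqref{eq:xpm}, and put
$p:=\chi_{[1-2\ve,1]}(|x|)$ and $q:=upu^*$. Suppose that $m=a+w\in A$
satisfies $\|m-x_\pm\|\le\ve+\delta$. Then $w^*w+b^*b$ and $ww^*+bb^*$ are
at most $(\ve+\delta)^2$, so $\|wp\|$ and $\|qw\|$ are at most
$\delta':=(2\ve\delta+\delta^2)^{1/2}$. Since
$a=qap+q^\perp ap^\perp$ and $\|q^\perp ap^\perp\|\le1-2\ve$, one has
\[
\|m\|\le\max\{\sqrt{1-\ve^2},\,1-\ve+\delta\}+2\delta'<1
\]
for small $\delta$. Thus, for $x'_\pm$ close to $x_\pm$, no $m\in S_A$
satisfies $\|m-x'_\pm\|=\frac12\|x'_+-x'_-\|$. This means that the point
$\frac12(Tx'_++Tx'_-)\in D$ is not in $V$. For small $\ve$, the set $V$
contains all points of $\partial D$ within $3\ve$ of $Tx$, and the first
assertion follows. For the second, apply Lemma~\ref{lem:convex}(2) to
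$T|_N$ and to the identity map of $N$.
\end{proof}

In particular, affine maps which agree on such $N$, or on $T(N)$, are
equal. Since $S_A$ is locally connected, it suffices to prove
Theorem~\ref{thm:main} in our present setting.

We say that an irreducible representation $\pi$ is \emph{rigid} at
$x\in U$ if for all $\xi,\eta\in\cH$ there is an affine function $\Psi$
on $Y$ with $\Psi\circ T=\vp_{\xi,\eta}$ near $x$. By real bilinearity,
it is enough to check this for a non-empty open set of pairs of unit
vectors. The function $\Psi$ is unique. Hence, if $\pi$ is rigid at every
point of a dense connected subset of $U$, then
$\Psi\circ T=\vp_{\xi,\eta}$ holds on all of $U$ with a single $\Psi$. In
this case we call $\pi$ \emph{rigid on $U$}.

\begin{lem}\label{lem:assemble}
Let $\theta\colon A\to A_0$ be a surjective $*$-homomorphism such that
all irreducible representations factoring through $\theta$ are rigid on
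$U$. Then, there is a continuous affine map $Q\colon Y\to A_0$ with
$Q\circ T=\theta$ on $U$. If $\theta=\id$, then $Q$ is a homeomorphism.
\end{lem}
\begin{proof}
If $\sum c_j=0$ and $\sum c_jTx_j=0$, then $\sum c_j\theta(x_j)=0$ by
assumption. So $Q$ is well-defined on the affine hull of $V$, which is
$Y$. It is continuous because it is bounded on $\conv V$.

Let $\theta=\id$. Then $Q$ is onto, since $U$ affinely spans $A$. Suppose
that its linear part annihilates some $l\neq0$. As $Q$ is injective on
$V$, Lemma~\ref{lem:convex}(1) shows that $V+\IR l$ contains a ball. The
image of this ball is a convex subset of $S_A$ and so lies in a
hyperplane, contradicting surjectivity. Finally, $Q^{-1}$ is bounded on
$\conv U$ and hence continuous.
\end{proof}

Now fix an irreducible representation $\pi$. A vector $\xi\in\cH$ is
\emph{low} for $x\in S_A$ if $\chi_{[0,c]}(|x|)\xi=\xi$ for some $c<1$.
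For a given $x_0\in U$, we write
$U_r:=\{x\in S_A:\|x-x_0\|<r\}$.

\begin{lem}\label{lem:vanish}
Let $x_0\in U$ and $U_r\subset U$. Let $(\xi_j^0)_j$ and $(\eta_k^0)_k$
be finite linearly independent families of low vectors for $x_0$ and
$x_0^*$, respectively. For all $b\in A$, $\xi_j$, $\eta_k$ sufficiently
close to $x_0$, $\xi_j^0$, $\eta_k^0$, the seminorm
$\sigma(a):=\sum_j\|a\xi_j\|+\sum_k\|a^*\eta_k\|$ has the following
property. If an affine function $\Theta$ satisfies
$|\Theta(Tx)|\le C\sigma(x-b)^2$ on $U_r$ for some $C$, then $\Theta=0$.
\end{lem}
\begin{proof}
Take $x_\pm\in U_r$ as in \eqref{eq:xpm} for $x=x_0$, with $\ve$ so small
that Lemma~\ref{lem:mid} applies and the given vectors are low with
$c=1-3\ve$. The elements $x_\pm(t):=x_\pm(1+tg(|x_0|))$ have norm $<1$
for small $t<0$ and norm $>1$ for $t>0$. Moreover,
$(x_\pm(t)-x_0)\xi_j^0=0=(x_\pm(t)-x_0)^*\eta_k^0$.

Let $p$ and $q$ be the projections onto the spans of $(\xi_j)_j$ and
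$(\eta_k)_k$. Transitivity, applied to $a-q^\perp ap^\perp$, gives
\[
\dist(a,\ker\sigma)\le3(\|ap\|+\|qa\|)\le C_0\sigma(a)\qquad(a\in A),
\]
with $C_0$ uniform for families near the given ones. Fix a small $t>0$.
Then $b+\ker\sigma$ passes as close as we wish to the four points
$x_\pm(t)$ and $x_\pm(-t)$, provided that $b$ and the vectors are close
enough to the given ones. By the intermediate value theorem, it contains
points $x'_\pm\in U_r$ to which Lemma~\ref{lem:mid} applies. Now $\Theta$
vanishes at $Tx'_\pm$, hence at a point of $\inte D$, and
$\Theta(Tx)=O(\|x-x'_+\|^2)$. Thus $\Theta=0$ by
Lemma~\ref{lem:convex}(3).
\end{proof}

\section{Calibrations}
For unit vectors $\xi,\eta\in\cH$, let $v\in\IB(\cH)\subset A^{**}$ be
the rank-one partial isometry with $v\xi=\eta$. For $a\in A^{**}$, put
$\vp(a):=\vp_{\xi,\eta}(a)$ and
\[
a^\circ:=(1-vv^*)a(1-v^*v),\qquad
\rho(a):=\|a\xi-\vp(a)\eta\|+\|a^*\eta-\vp(a)\xi\|.
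\]
Thus $\rho$ is a real seminorm. For $\gamma>0$, one has
\begin{equation}\label{eq:norm}
\|a^\circ\|\le\vp(a)-\gamma\quad\Longrightarrow\quad
\|a\|\le\vp(a)+2\gamma^{-1}\rho(a)^2.
\end{equation}
Indeed, $\alpha:=|\ip{a\xi,\eta}|\le\vp(a)+\rho(a)^2/(2\gamma)$, and the
block decomposition of $a$ gives
\[
\|a\|\le\left\|\begin{bmatrix}\alpha&\rho(a)\\ \rho(a)&\alpha-\gamma
\end{bmatrix}\right\|\le\alpha+\rho(a)^2/\gamma.
\]

We call $(\xi,\eta)$, or $v$, \emph{admissible} at $x\in S_A$ if there are
$e\in A^{**}$ with $\|e\|<1$ and $R>0$ such that
\[
\|x+R(\pm v-e^\circ)\|<1\quad\mbox{for both signs.}
\]
This is an open condition on $(x,\xi,\eta)$, and the inequalities persist
for smaller $R$. We call $(\xi,\eta)$ a \emph{low pair} at $x$ if $\xi$
is low for $x$ and $\eta$ is low for $x^*$. A low pair is admissible: for
$c$ close to $1$ and $e=\frac12x\chi_{(c,1]}(|x|)$, the above norms are at
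most $\max\{c+R,1-R/2\}$ for small $R$.

\begin{lem}\label{lem:cal}
Let $(\xi_0,\eta_0)$ be admissible at $x_0\in U$. There are $r,C>0$ with
$U_r\subset U$ such that for every $(b,\xi,\eta)$ near
$(x_0,\xi_0,\eta_0)$, where $b\in A$ and $\xi,\eta$ are unit vectors,
there is a $1$-Lipschitz affine function $\Psi$ on $Y$ with
\begin{equation}\label{eq:cal}
|\Psi(Tx)-\vp(x)|\le C\rho(x-b)^2\qquad(x\in U_r).
\end{equation}
If $(\xi_0,\eta_0)$ is a low pair, one can arrange in addition that
$\Psi=\Psi_{b,\xi,\eta}$ is unique and that its linear part is an extreme
point of $B_{Y^*}$.
\end{lem}
\begin{proof}
Take $e$ and $R$ as in the definition, with $U_{2R}\subset U$. Put
$\gamma:=R(1-\|e\|)/2$ and $C:=2/\gamma$. Choose $r\le\gamma/4$ so small
that, for $(b,\xi,\eta)$ within $r$ of $(x_0,\xi_0,\eta_0)$, both elements
$b\pm Rv+tRe^\circ$ have norm $<1$ at $t=-1$ and norm $>1$ at $t=1$. This
is possible because $\|x_0-a\|<1$ implies $\|x_0+a\|>1$. So there are
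$t_\pm\in[-1,1]$ such that $z_\pm:=b\pm Rv+t_\pm Re^\circ$ have norm one.
By \eqref{eq:norm}, applied to $\pm(z_\pm-x)$, one has
\begin{equation}\label{eq:probe}
\|z_\pm-x\|\le R\mp\vp(x-b)+C\rho(x-b)^2\qquad(x\in U_r).
\end{equation}
Take nets $z^i_\pm\to z_\pm$ from the principle of local reflexivity.
After passing to convex combinations and normalizing, we may assume that
$\rho(z^i_\pm-b)\to0$ and $z^i_\pm\in U_{2R}$. Since
$\|z^i_\pm-b\|\to R$ and $\vp(z^i_\pm-b)\to\pm R$, one has
$\|z^i_+-z^i_-\|\to2R$. Hence there are $\psi_i\in B_{Y^*}$ with
\begin{equation}\label{eq:norming}
\psi_i(Tz^i_+-Tz^i_-)\to2R.
\end{equation}
For any such net, let $(\psi,m)$ be a weak$^*$ cluster point of
$(\psi_i,\frac12\psi_i(Tz^i_++Tz^i_-))$. The inequalities
$\pm\psi_i(Tz^i_\pm-Tx)\le\|z^i_\pm-x\|$ give
$R\mp(\psi(Tx)-m)\le\|z_\pm-x\|$. By \eqref{eq:probe}, the function
$\Psi:=\psi-m+\vp(b)$ satisfies \eqref{eq:cal}.

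Now let $(\xi_0,\eta_0)$ be a low pair. Repeat the construction with some
$R'<r/2$ in place of $R$. This gives constants $r'<r$ and $C'>C$, and new
nets $z^i_\pm$ in $U_r$. By Lemma~\ref{lem:vanish}, for $(b,\xi,\eta)$
close enough to $(x_0,\xi_0,\eta_0)$, the function $\Psi$ found above is
the only affine function satisfying \eqref{eq:cal} with $r'$ and $C'$.
By \eqref{eq:cal} on $U_r$, the new nets satisfy
$\psi(Tz^i_+-Tz^i_-)\to2R'$. Therefore, if $\psi=\frac12(\psi'+\psi'')$
with $\psi',\psi''\in B_{Y^*}$, the constant net $\psi'$ satisfies
\eqref{eq:norming} for $R'$. So $\psi'$ is also the linear part of a
solution, and $\psi'=\psi$. Thus $r'$ and $C'$ have the required
properties.
\end{proof}

We call $\Psi$ a \emph{calibration}. A point $x\in S_A$ is \emph{regular}
for $\pi$ if both $1-\pi(x^*x)$ and $1-\pi(xx^*)$ have rank at least
$\min\{2,\dim\cH\}$. The next proposition is the key step.

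\begin{prop}\label{prop:regular}
If $x_0\in U$ is regular for $\pi$, then $\pi$ is rigid at $x_0$.
\end{prop}
\begin{proof}
The low vectors for $x_0$ form a dense subspace of the closure of the
range of $1-\pi(x_0^*x_0)$, and similarly for $x_0^*$. Take a low pair
$(\xi_0,\eta_0)$. If $\dim\cH\geq2$, take a unit vector
$\zeta_0\perp\eta_0$ which is low for $x_0^*$; otherwise put
$\zeta_0:=i\eta_0$. Fix $(\xi,\eta)$ close to $(\xi_0,\eta_0)$ and a small
open ball $B\subset A$ around $x_0$. For $b\in B$, let $\psi_b$ be the
linear part of $\Psi_{b,\xi,\eta}$. Let $N$ be the set of those $a\in A$
for which $b\mapsto\psi_b$ is constant on every segment in $B$ parallel
to $a$. It is a real subspace, and it contains $\ker\rho$ by uniqueness of
calibrations. We claim that $N=A$.

Let $\zeta\in\cH$ be close to $\zeta_0$, let $\Pi$ be the real span of
$\eta$ and $\zeta$, and let $\Gamma\subset\Pi$ be a narrow open cone
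around $\eta$. For $\beta\in\Gamma$, put
$\Psi(b;\beta):=\|\beta\|\Psi_{b,\xi,\beta/\|\beta\|}$. If
$\sum c_j\beta_j=0$ with $c_j\in\IR$ and $\beta_j\in\Gamma$, then
$\sum c_j\Psi(b;\beta_j)=0$. This follows from \eqref{eq:cal} and
Lemma~\ref{lem:vanish}, applied to the families $(\xi)$ and
$(\eta,\zeta)$, with $\zeta$ omitted if $\dim\cH=1$. So
$\Psi(b;\,\cdot\,)$ extends linearly to $\Pi$.

By transitivity, there is a real linear map
$\Pi\ni\alpha\mapsto\hat\alpha\in A$ with $\hat\alpha\xi=\alpha$ and
$\hat\alpha^*\beta=\ip{\beta,\alpha}\xi$ for $\beta\in\Pi$. For
$\beta\in\Gamma$, the seminorm $\rho$ of the pair
$(\xi,\beta/\|\beta\|)$ annihilates $\hat\beta$. Hence $\Psi(b;\beta)$
does not change when $b$ moves in the direction $\hat\beta$. Choose
$\beta=\eta+s\zeta$ with $s\neq0$ so small that $\beta$ and $2\eta\pm\beta$
lie in $\Gamma$. For $b\in B$ and small $t$, abbreviate
$\Psi(b+t\hat\alpha;\alpha')$ to $[\alpha;\alpha']$. Since
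$[\beta;\beta]=[-\beta;\beta]$, one has
\begin{align*}
4[0;\eta]=4[2\eta;\eta]&=[2\eta;2\eta-\beta]+[2\eta;2\eta+\beta]\\
&=[\beta;2\eta-\beta]+[-\beta;2\eta+\beta]
=2[\beta;\eta]+2[-\beta;\eta].
\end{align*}
Thus $\psi_b=\frac12(\psi_{b+t\hat\beta}+\psi_{b-t\hat\beta})$. As
$\psi_b$ is extreme, $\hat\beta\in N$. Since $\hat\eta\in\ker\rho$, we get
$\hat\zeta\in N$.

The kernel of the map $a\mapsto(a\xi,a^*\eta)$ lies in $N$. We have shown
that the image of $N$ contains $(\zeta,\ip{\eta,\zeta}\xi)$ for an open
set of $\zeta$, hence for all $\zeta\in\cH$. By symmetry, it contains all
$(\ip{\xi,\zeta'}\eta,\zeta')$. Any $(a\xi,a^*\eta)$ is the sum of two
such pairs, with $\zeta=a\xi$ and $\zeta'\perp\xi$. This proves $N=A$.

So $\psi:=\psi_b$ is independent of $b\in B$. Taking $b=x$ in
\eqref{eq:cal}, we see that $F:=\psi\circ T-\vp$ satisfies
$|F(x')-F(x)|\le C'\|x'-x\|^2$ for $x,x'\in S_A$ near $x_0$. Hence $F$ is
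constant along Lipschitz paths, such as radial projections of segments,
and so it is constant near $x_0$.
\end{proof}

We call $\pi$ \emph{exceptional} if $A=\IM_n\oplus A_0$ with
$n\in\{1,2\}$ and $\pi$ is the projection onto the first summand. Here
$A_0=0$ is allowed.

\begin{lem}\label{lem:connected}
If $\pi$ is not exceptional, then $U$ has a dense connected subset
consisting of regular points. Hence $\pi$ is rigid on $U$.
\end{lem}
\begin{proof}
We find a suitable subset $G$ of the connected open cone
$\tilde U:=(0,\infty)U\subset A$ and project it radially.

Let $\dim\cH\geq3$ and fix a rank-three projection $p\in\IB(\cH)$. The
map $x\mapsto pxp\in\IM_3$ is onto by transitivity. Remove from $\tilde U$
the points where $pxp$ is singular. On the remainder, $x\mapsto px^*xp$
and $x\mapsto pxx^*p$ are submersions into the hermitian matrices, again
by transitivity. Remove the points where one of these matrices has a
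multiple eigenvalue. Each time we remove a closed set which is stratified
by finitely many submanifolds of real codimension at least two. So the
remaining set $G$ is dense and connected. If $1-\pi(x^*x)$ has rank at
most one, then $1$ is a multiple eigenvalue of $px^*xp$, and similarly for
$xx^*$. Thus the points of $G\cap S_A$ are regular.

Let $\dim\cH\le2$. The annihilator of $J:=\ker\pi$ embeds as an ideal in
$\IB(\cH)$, so it is zero as $\pi$ is not exceptional. Hence $A$ has a
faithful representation in which $J$ acts non-degenerately. Put
$G:=\{x\in\tilde U:\|\pi(x)\|<\|x\|\}$. Given $x_0\in\tilde U$, an
approximate unit of $J$ provides an arbitrarily small positive $k\in J$
with $\|x_0(1+k)\|>\|x_0\|$. Then $x_0(1+k)\in G$, so $G$ is dense. For a
small ball $B$ around $x_0$, the convex set $B(1+k)$ lies in $G$. Each
$x\in B\cap G$ is joined to it in $G$ by the path $x(1+sk)$,
$0\le s\le1$, because $\|x(1+sk)\|\geq\|x\|$. Thus $B\cap G$ lies in one
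component of $G$. Since $\tilde U$ is connected and $G$ is dense, $G$ is
connected.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
If $A$ has no direct summand $\IC$ or $\IM_2$, Theorem~\ref{thm:main}
follows at once from Lemmas~\ref{lem:connected} and \ref{lem:assemble}.
We next treat $A=\IC$ and $A=\IM_2$. In these cases $V$ is locally
compact, so $Y$ is finite dimensional by \eqref{eq:graph}, and comparison
of Hausdorff dimensions gives $\dim Y=\dim_\IR A$. The first proof starts
by differentiating the length of a chord (cf.\ \cite{km}).

\begin{proof}[Proof of Theorem~\ref{thm:main} for $A=\IC$]
Put $\gamma(s):=T(e^{is})$ on an open interval $I$ of length less than
$\pi$. Let $I_0$ be the set, of full measure, where $u:=\gamma'$ exists;
there $\|u\|=1$. Write $[\,\cdot\,,\,\cdot\,]$ for a determinant on $Y$.
For distinct $s,t\in I_0$ and $h:=(s-t)/2$, take $\psi_{s,t}\in S_{Y^*}$
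with $\psi_{s,t}(\gamma(s)-\gamma(t))=2\sin h$. The function
$\psi_{s,t}(\gamma(s')-\gamma(t'))-2\sin\frac{s'-t'}2$ has a local
extremum at $(s,t)$, so $\psi_{s,t}(u(s))=\psi_{s,t}(u(t))=\cos h$.
Hence $\psi_{s,t}$ annihilates $u(s)-u(t)$ and
\[
k_t(s):=2\sin h\cdot u(t)-\cos h\cdot(\gamma(s)-\gamma(t)),
\]
and we obtain
\begin{equation}\label{eq:arc}
[u(s)-u(t),k_t(s)]=0.
\end{equation}
The vector $k_t(s)$ is defined and nonzero for every $s\in I\setminus\{t\}$,
as its two terms have different norms.

Given $s_0\in I$, take $t_1,t_2\in I_0\setminus\{s_0\}$ at different
distances from $s_0$. Let $s\to s_0$ in $I_0$ along a sequence on which
$u(s)$ and $\psi_{s,t_j}$ converge. The two limit functionals have norm
one and take different positive values at $\lim u(s)$, so they are
linearly independent. Their kernels are spanned by $k_{t_1}(s_0)$ and
$k_{t_2}(s_0)$, which are therefore independent too. So near $s_0$, the
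equations \eqref{eq:arc} for $t=t_1,t_2$ take the form
$\gamma'(s)=F(s,\gamma(s))$ a.e., with $F$ real analytic. It follows that
$\gamma$ is real analytic.

Put $p:=u''+u$ and $s,t=m\pm h$. With derivatives taken at $m$, one has
\begin{align*}
d:=\tfrac12(u(s)-u(t))&=u'h+\tfrac16u'''h^3+O(h^5),\\
\tfrac12k_t(s)+\sin h\cdot d&=\tfrac13ph^3+\tfrac1{30}(p''-p)h^5+O(h^7).
\end{align*}
Thus \eqref{eq:arc} gives $[u',p]=0$ and
$\frac1{30}[u',p'']+\frac1{18}[u''',p]=0$. By Lemma~\ref{lem:mid},
$\gamma$ does not lie on a line, so $W:=[u,u']\neq0$ on some subinterval.
There $p=\kappa u'$ for a scalar function $\kappa$. One computes
$[u',u'']=W$, $[u',u''']=\kappa W$, $[u',p'']=(2\kappa'+\kappa^2)W$, and
$[u''',p]=-\kappa^2W$. Hence $\kappa'=\kappa^2/3$.

Suppose $\kappa\neq0$. After a shift of the parameter,
$u''+3s^{-1}u'+u=0$ on the subinterval. Continue $u$ and $\gamma$ from
there analytically to a half-line; the identity \eqref{eq:arc} persists.
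For $s=t+\pi$ it says that $u(t+\pi)$ is parallel to $u(t)$. So some
nonzero scalar solution $f$ of the same equation vanishes at $t$ and
$t+\pi$. The function $g=|s|^{3/2}f$ satisfies
$g''+(1-\frac34s^{-2})g=0$, whence
$\int_t^{t+\pi}g'^2<\int_t^{t+\pi}g^2$. This contradicts Wirtinger's
inequality. Therefore $u''+u=0$ on the subinterval, hence on $I$. This
means $\gamma(s)=Le^{is}+c$ for a linear map $L\colon\IC\to Y$, which is
invertible since $W\neq0$.
\end{proof}

In the next proof we use twice the familiar \emph{braid lemma}: a
trilinear form which is symmetric in its first two variables and skew in
its last two is zero.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $A=\IM_2$]
The positive multiples of unitaries form a submanifold of codimension
three, so the non-unitary points of $U$ form a dense connected set. By
Lemma~\ref{lem:assemble}, it suffices to prove rigidity at a non-unitary
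$x_0$. We put $\ip{a,b}:=\Re\Tr(b^*a)$, so that $\vp=\ip{\,\cdot\,,v}$.
Every non-empty open set of rank-one partial isometries spans $A$ over
$\IR$.

Call $v$ \emph{generic} at $x$ if it is admissible at $x$, $\xi$ is not an
eigenvector of $|x|$, and $\eta$ is not an eigenvector of $|x^*|$. Choose
a real basis $v^1,\dots,v^8$ of $A$ which is generic at $x_0$ and comes
from pairs $(\xi_j,\eta_j)$ close to a low pair. We shrink $U$ around
$x_0$ so that its points $x$ are non-unitary, all $v^j$ are generic at
$x$, and all $\Psi_{x,\xi_j,\eta_j}$ are defined. Define a linear map
$P_x\colon Y\to A$ by letting $\ip{P_x\,\cdot\,,v^j}$ be the linear part
of $\Psi_{x,\xi_j,\eta_j}$. By uniqueness and compactness, $P_x$ is
continuous in $x$. By \eqref{eq:cal},
\begin{equation}\label{eq:P}
P_x(Tx'-Tx)=x'-x+O(\|x'-x\|^2)
\end{equation}
uniformly. It suffices to show that $P_x$ is constant near $x_0$.

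\emph{Step 1: second derivatives.}
Shrinking $U$ again, parametrize $V$ by $y(t)=Tx_0+t+f(t)k$ as in
\eqref{eq:graph}, and put $G(t):=T^{-1}y(t)$. For a Euclidean norm
$|\cdot|$ and a large constant $C$, the estimate \eqref{eq:cal} shows
that $\ip{G(t),v^j}+\|k\|f(t)+C|t|^2$ has a subgradient at every point,
so it is convex. By Alexandrov's theorem, $f$ and $G$ have second order
expansions almost everywhere. Fix $x=G(t)$ where this is so.

Choose orthonormal bases in the domain and the range so that
$x=\mathrm{diag}(1,s)$ with $0\le s<1$. The norm is smooth near $x$, with
gradient $n:=e_{11}$. Its Hessian $h$ on $\cT:=n^\perp$ is
\[
h(w,w)=|w_{11}|^2+|w_{21}|^2+(1-s^2)^{-1}|w_{12}+s\overline{w_{21}}|^2,
\]
which has kernel $\IC e_{22}$ and rank five. Since $G$ is bi-Lipschitz,
its derivative is an isomorphism onto $\cT$. So we can parametrize the
points $x'\in U$ near $x$ by $w\in\cT$ in such a way that
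\begin{align*}
x'&=x+w+\tfrac12K(w,w)+o(\|w\|^2),\\
Tx'&=Tx+\Lambda w+\tfrac12h'(w,w)k+o(\|w\|^2).
\end{align*}
Here $K$ and $h'$ are symmetric bilinear maps with values in $A$ and
$\IR$, the map $\Lambda$ is linear with $Y=\Lambda\cT\oplus\IR k$, and
$\ip{K,n}=-h$ because $\|x'\|=1$.

Let $v$ be admissible at $x$, and let $\psi$ be the linear part of any
calibration with $b=x$. Put $c:=\psi(k)$ and $\cT_v:=\cT\cap\ker\rho$.
Substitution in \eqref{eq:cal} gives $\psi\Lambda=\ip{\,\cdot\,,v}$ on
$\cT$ and $|ch'(w,w)-\ip{K(w,w),v}|\le2C\rho(w)^2$. Hence
\begin{equation}\label{eq:K}
\ip{K(u,w),v}=c\,h'(u,w)\qquad(u\in\cT,\ w\in\cT_v).
\end{equation}
The space $\ker\rho$ has real dimension three. If $v$ is generic, then
$\xi$ and $\eta$ have no zero coordinates and so
$\ker\rho\cap\IC e_{22}=0$. In that case $\dim\cT_v\geq2$ and $h$ is
positive definite on $\cT_v$.

Let $q$ be a non-diagonal rank-one projection. Then $iq$ is generic at
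$x$: take $e=\frac12q^\perp$ and note that $\ip{iq,n}=0<\ip{e,n}$. The
same holds for $iq^\perp$. So every $w$ in some neighborhood
$\Omega\subset\cT$ of $2iq+iq^\perp$ has a singular value decomposition
$w=s_1v_1+s_2v_2$ with $v_1,v_2$ generic. Since $w\in\cT_{v_1}\cap\cT_{v_2}$,
\eqref{eq:K} yields a function $\tilde c$ on $\Omega$ such that
\begin{equation}\label{eq:HS}
\ip{K(u,w),w}=\tilde c(w)\,h'(u,w)\qquad(u\in\cT,\ w\in\Omega).
\end{equation}

\emph{Step 2: $h'$ has rank at least two.}
Otherwise $\ker h'$ contains a hyperplane $\cT_0\subset\cT$, with unit
normal $l\in\cT$. By \eqref{eq:HS}, $\ip{K(u,w),w}=0$ for $u\in\cT_0$ and
$w\in\Omega$, hence for all $w\in\cT$. By the braid lemma,
$K=\kappa\,l-h\,n$ on $\cT_0\times\cT_0$ for a symmetric form $\kappa$.
For generic $v$ with $\ip{l,v}\neq0$, take $0\neq w_v\in\cT_0\cap\cT_v$
and put $\mu(v):=\ip{n,v}/\ip{l,v}$. By \eqref{eq:K}, one has
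$\kappa(\,\cdot\,,w_v)=\mu(v)h(\,\cdot\,,w_v)$ on $\cT_0$. Vectors $w_v$
with different $\mu(v)$ are $h$-orthogonal, and $h(w_v,w_v)>0$. So $\mu$
takes finitely many values and is constant on a non-empty open set of
$v$'s. Then $n-\mu l\neq0$ is orthogonal to this set, a contradiction.

\emph{Step 3: $P_x$ is invertible.}
Suppose that $\lambda$ is a function on a non-empty open subset of $\cT$
such that, for each $u$, the product $\lambda(w)h'(u,w)$ is the
restriction of a homogeneous polynomial $q_u(w)$ of degree $d$. Then
$q_uh'(u',\,\cdot\,)=q_{u'}h'(u,\,\cdot\,)$ for all $u,u'$. Two of the
linear forms $h'(u,\,\cdot\,)$ are independent by Step~2. Hence
$q_u=\lambda_0\,h'(u,\,\cdot\,)$ for a single homogeneous polynomial
$\lambda_0$ of degree $d-1$.

Applying this to \eqref{eq:HS}, we find $a\in\cT$ with
$\ip{K(u,w)-h'(u,w)a,w}=0$ for all $u,w\in\cT$. By the braid lemma,
$K=h'a-hn$, and \eqref{eq:K} becomes
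\[
\ip{n,v}\,h(u,w)=(\ip{a,v}-c)\,h'(u,w)\qquad(u\in\cT,\ w\in\cT_v).
\]
The open set of those $w\in\Omega$ with $\ip{n,v_1}\neq0$ is not empty:
it contains $2ie^{i\alpha}q+ie^{i\beta}q^\perp$ for small $\alpha\neq0$
and a suitable small $\beta$. So the preceding paragraph, with $d=1$,
gives $h=\mu h'$ for a constant $\mu\neq0$. Thus $K=h'\cdot(a-\mu n)$, and
\eqref{eq:K} gives $c=\ip{a-\mu n,v}$ for every generic $v$. For
$v=v^1,\dots,v^8$, we obtain $P_x\Lambda=\id_\cT$ and
$P_xk=a-\mu n\notin\cT$. We conclude that, for almost every $x$, the map
$P_x$ is invertible and the error in \eqref{eq:P} is $o(\|x'-x\|^2)$.

\emph{Step 4: $P_x$ is constant.}
Let $x_1\in U$ be any point at which $P_{x_1}$ is invertible. With $n$ and
$\cT$ taken at $x_1$, write $S_A$ near $x_1$ as
$x(w)=x_1+w-\beta(w)n$, $w\in\cT$. The function $\beta$ is smooth and its
Hessian at $0$ is $h$. Put $F(w):=Tx(w)$, $M(w):=P_{x(w)}^{-1}$, and
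$m(w):=M(w)n$. By \eqref{eq:P},
\[
F(w')-F(w)=M(w)(x(w')-x(w))+O(\|w'-w\|^2)
\]
uniformly near $0$. So $F$ has a Lipschitz derivative, given in a basis
$(e_j)$ of $\cT$ by $\partial_jF=Me_j-(\partial_j\beta)m$. By Step~3,
$d(\partial_jF)=-m\,d(\partial_j\beta)$ almost everywhere. Hence
$dm\wedge d(\partial_j\beta)=0$ as distributions. Near $0$, two of the
smooth forms $d(\partial_j\beta)$ are pointwise independent, and so
$dm=0$. Then $Me_j=\partial_jF+(\partial_j\beta)m$ is constant as well.
Thus $P_x$ is locally constant wherever it is invertible. The set
$\{x:P_x=P_{x_1}\}$ is therefore open and closed, and it equals $U$.
\end{proof}

\begin{lem}\label{lem:sum}
Let $A=\IM_n\oplus A_0$ with $n\in\{1,2\}$. Theorem~\ref{thm:main} holds
for $U=O\times O'$, where $O\subset S_{\IM_n}$ and
$O'\subset\inte B_{A_0}$ are non-empty connected open sets.
\end{lem}
\begin{proof}
Every point of $U$ is regular for every irreducible representation of
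$A_0$. By Proposition~\ref{prop:regular} and Lemma~\ref{lem:assemble},
there is a continuous affine map $Q\colon Y\to A_0$ with $QT(m,z)=z$, and
it remains to show that the projection $\pi$ onto $\IM_n$ is rigid on $U$.

For $z\in O'$, put $Y_z:=Q^{-1}(z)$. For $x=(m,z)$ and small $\ve$, the
points \eqref{eq:xpm} lie in $O\times\{z\}$, so $Y_z$ meets $\inte D$ by
Lemma~\ref{lem:mid}. Hence $T(O\times\{z\})=V\cap Y_z$ is open in the
boundary of the convex body $D\cap Y_z$ of $Y_z$. By the two cases proved
above,
\[
T(m,z)=L_zm+c_z,
\]
where $L_z$ is a linear isomorphism from $\IM_n$ onto the kernel of the
linear part of $Q$. It is continuous in $z$, as $O$ affinely spans
$\IM_n$. Fix $x_0=(m_0,z_0)\in U$.

Let $n=2$. It suffices to consider non-unitary $m_0$. Take $(\xi,\eta)$
close to a low pair at $x_0$. For $z$ near $z_0$, the affine function
$m\mapsto\Psi_{x_0,\xi,\eta}(L_zm+c_z)-\vp(m)$ is bounded by
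$C\rho(m-m_0)^2$ on a fixed neighborhood of $m_0$ in $S_{\IM_2}$. It is
zero by Lemma~\ref{lem:vanish}, applied to the identity map of
$S_{\IM_2}$. So $\pi$ is rigid at $x_0$.

Let $n=1$, and assume without loss of generality that $m_0=1$. All $L_z$
are isometric on $O-O$, hence on a fixed cone around $i$. For $z$ near
$z_0$, the map $L_{z_0}^{-1}L_z$ is close to the identity and sends an arc
of the unit circle into the unit circle. So it is the rotation by a small
angle $\theta$. For small $s$, take $\psi\in S_{Y^*}$ with
$\psi L_{z_0}(ie^{is})=1$. Then
$\psi L_{z_0}(\lambda)=\Im(e^{-is}\lambda)$ for all $\lambda\in\IC$, and
\begin{align*}
g(t)&:=\psi\bigl(T(e^{i(s+t)},z)-T(e^{i(s+t)},z_0)\bigr)\\
&\phantom{:}=2\sin\tfrac\theta2\cos(t+\tfrac\theta2)+\psi(c_z-c_{z_0}).
\end{align*}
Fix small $0<h_1<h_2$, and let $z$ be so close to $z_0$ that
$\|z-z_0\|\le2\sin h_1$ and $|\theta|<h_2-h_1$. The points
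$(e^{i(s\pm h_j)},z)$ and $(e^{i(s\mp h_j)},z_0)$ are at distance
$2\sin h_j$, which gives $g(h_j)\le0\le g(-h_j)$. But $\theta>0$ would
imply $g(h_1)>g(-h_2)$, and $\theta<0$ would imply $g(h_2)>g(-h_1)$. So
$\theta=0$ and $g=0$. Thus $\psi T(\lambda,z)-\Im(e^{-is}\lambda)$ is
constant near $x_0$. Using two values of $s$, we see that $\pi$ is rigid
at $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in general]
By Lemmas~\ref{lem:assemble} and \ref{lem:connected}, it suffices to show
that an exceptional $\pi\colon\IM_n\oplus A_0\to\IM_n$ is rigid at every
$x_0=(m_0,z_0)\in U$. This follows from Proposition~\ref{prop:regular} if
$\|m_0\|<1$, and from Lemma~\ref{lem:sum} if $\|z_0\|<1$. Otherwise, take
small connected open neighborhoods $O\subset S_{\IM_n}$ of $m_0$ and
$O'\subset S_{A_0}$ of $z_0$, and a short interval $I=(1-\ve,1)$. The sets
\[
U^0:=(I\cdot O)\times O',\qquad U^1:=O\times(I\cdot O'),\qquad
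\Sigma:=O\times O'
\]
together form a neighborhood of $x_0$ in $U$. Given $\xi$ and $\eta$,
there are affine functions $\Psi^j$ with $\Psi^j\circ T=\vp_{\xi,\eta}$ on
the connected open set $U^j$, for $j=0,1$. By continuity, they agree on
$T(\Sigma)$. By Lemma~\ref{lem:sum}, $T$ coincides with an affine
homeomorphism on $U^1$, hence on $\Sigma$. Since $\Sigma$ affinely spans
$A$ by Lemma~\ref{lem:mid}, the set $T(\Sigma)$ affinely spans $Y$. So
$\Psi^0=\Psi^1$, and $\pi$ is rigid at $x_0$.
\end{proof}

\section{Proofs of Corollary~\ref{cor:global} and Theorem~\ref{thm:isom}}
We write $x\mapsto Lx+c$ for the extension in Theorem~\ref{thm:main},
with $L$ linear.

\begin{proof}[Proof of Corollary~\ref{cor:global}]
The set $L(S_A)+c$ is open and closed in the connected set $S_Y$, so it
equals $S_Y$. Taking convex hulls, we get $L(B_A)+c=B_Y$. A bounded set has
at most one center of symmetry. Hence $c=0$ and $L$ is an isometry.
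\end{proof}

\begin{lem}\label{lem:isom}
Suppose that there are $x\in U$ and an infinite dimensional
\Cs-subalgebra $B\subset A$ such that $x^*xb=b$ for all $b\in B$. Then,
$L$ is an isometry.
\end{lem}
\begin{proof}
Take a sequence of mutually orthogonal positive $b_j\in S_B$, and states
$\omega_j$ on $A$ with $\omega_j(b_j)=1$. The functionals
$\nu_j:=\Re\omega_j(x^*\,\cdot\,)$ satisfy
$\|\nu_j\|=\nu_j(x)=\nu_j(xb_j)=1$. By Lemma~\ref{lem:convex}(1) for
$B_A$, every element of $\ker\nu_j$ is a multiple of a difference of
points of $S_A$ arbitrarily close to $x$. So $L$ is isometric on
$\ker\nu_j$.

For $w\in S_A$, put $w_j:=(1-xb_jx^*)^{1/2}w(1-b_j)^{1/2}\in\ker\nu_j$.
The orthogonal sequences $(b_j)_j$ and $(xb_jx^*)_j$ tend to zero strongly
in $A^{**}$, so $w_j\to w$ and $xb_j\to0$ weakly. Hence
$\|Lw\|\le\liminf\|w_j\|\le1$, that is, $L$ is contractive.

Now take $\vp\in S_{A^*}$ with $\vp(w)=1$. By the Hahn--Banach theorem,
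there are $\psi_j\in B_{Y^*}$ and $t_j\in\IR$ such that
$\psi_jL=\vp+t_j\nu_j$. The elements
\[
w_j\pm xb_j=
\begin{bmatrix}(1-xb_jx^*)^{1/2}&xb_j^{1/2}\end{bmatrix}
\begin{bmatrix}w&0\\0&\pm1\end{bmatrix}
\begin{bmatrix}(1-b_j)^{1/2}\\ b_j^{1/2}\end{bmatrix}
\]
are contractions. Evaluating $\psi_jL$ on them gives
$\vp(w_j)+|\vp(xb_j)+t_j|\le1$. Thus $t_j\to0$ and
$\|Lw\|\geq\lim\psi_j(Lw)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isom}]
(1) Suppose that $A$ has no minimal projections, and take
$x_0=u|x_0|\in U$. For $s<1$ close to $1$, the element
$x:=u\min\{s^{-1}|x_0|,1\}$ lies in $U$. The hereditary subalgebra
generated by $(|x_0|-s)_+$ is nonzero and has no minimal projections, so
it is infinite dimensional. Lemma~\ref{lem:isom} applies.

Conversely, let $p\in A$ be a minimal projection and $\omega$ be the state
with $pap=\omega(a)p$. By \eqref{eq:norm}, the norm is Fr\'echet
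differentiable at $p$ with derivative $\Re\omega$. Being convex, it is
strictly differentiable there. So $|\Re\omega(x-x')|\le\frac14\|x-x'\|$
for $x,x'\in S_A$ near $p$. Let $Y$ be $A$ with the norm
\[
\|a\|_Y:=\max\{\|a\|,\tfrac45|\Re\omega(a)+\Im\omega(a)|\}.
\]
The two norms agree near $p$ and on the above differences $x-x'$. So the
identity maps a small connected open neighborhood of $p$ in $S_A$
isometrically onto an open subset of $S_Y$. Yet
$\|e^{i\pi/4}p\|_Y=\frac45\sqrt2>1$.

(2) The map $L$ is an isometry. This follows from Lemma~\ref{lem:isom}
with $B=A$ if $U$ contains a unitary, and from (1) if $A$ is simple, since
a simple \Cs-algebra with a minimal projection is an algebra of compact
operators. So we may assume that $Y=A$ and $Tx=x+c$.

Let $x\in U$ and $\nu\in S_{A^*}$ satisfy $\nu(x)=1$. We claim that
$\nu(c)=0$. Since $U+c$ is open in $S_A$, the restriction $\nu|_{S_A}$ has
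a local maximum $\alpha$ at $x+c$. So $\alpha\|\cdot\|-\nu$ has the local
minimum $0$ there. If $\alpha\le0$, this function is concave and hence
vanishes near $x+c$. Then $\nu$ is constant on an open subset of $S_A$,
contrary to Lemma~\ref{lem:mid}. So $\alpha>0$, the function is convex,
and the minimum is global. This gives $\alpha=1$ and proves the claim.

If $x\in U$ is unitary, apply the claim to $e^{it}x$ and
$\Re(e^{-it}\omega(x^*\,\cdot\,))$ for small $t$. We get $\omega(x^*c)=0$
for every state $\omega$, so $c=0$. If $A$ is simple, apply it to
$u^*xu'^*$ and $\nu(u\,\cdot\,u')$ for unitaries $u,u'$ near $1$. The real
span of these unitaries is dense in $A$. Hence $\nu$ annihilates the ideal
generated by $c$, and $c=0$.
\end{proof}

In general the translation cannot be dispensed with. For $A=C[0,1]$, adding
a small nonzero function supported in $[0,\frac12]$ is a local isometry
from a neighborhood of $x_0(t)=t$ in $S_A$ into $S_A$.

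\end{document}
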